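\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sE}{\mathsf E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\Fb}{\overline F}
\newcommand{\sbar}{\overline\sigma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[The order of magnitude of a restriction norm]{The order of magnitude of the $L^2$ restriction norm of a Maass form on $SL_{n+1}(\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming only the generalized Riemann hypothesis, we show for every $n\ge2$ that the restriction to $GL_n$ of an even Hecke--Maass form on $SL_{n+1}(\Z)$ of eigenvalue $\lambda$ has $L^2$ mass of order exactly $\log\lambda$. This is the order predicted by Li, Liu and Young. The lower bound comes from an unconditional inequality.
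\end{abstract}
\maketitle

\section{Introduction}
One way to test whether a Laplace eigenfunction of high frequency concentrates is to measure it along a submanifold. On a general manifold the result can grow like a power of the eigenvalue \cite{BGT}. On an arithmetic manifold it is sometimes a moment of $L$-functions, and then one can hope to find its true size. Li, Liu and Young \cite{LLY} studied an example of this kind in arbitrary rank, the restriction of a Maass form from $GL_{n+1}$ to $GL_n$.

Let $F$ be an $L^2$-normalized even Hecke--Maass cusp form for $SL_{n+1}(\Z)$, with Laplace eigenvalue $\lambda(F)$ and Hecke eigenvalues $\lambda_F(m_1,\dots,m_n)$. Up to a constant depending on $n$, the restriction norm of \cite{LLY} is
\[
N(F)=\int_{GL_n(\Z)\backslash GL_n(\R)}\Big|F\begin{pmatrix}h&\\&1\end{pmatrix}\Big|^2dh .
\]
(It vanishes for odd forms.) Define $\rho>0$ by
\[
\rho^{-2}=\operatorname{Res}_{s=1}L(s,F\times\Fb).
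\]
For tempered $F$, the number $\rho$ is a constant multiple of the modulus of the first Fourier coefficient \cite[Proposition 3.1]{LLY}.

For $n=1$, Ghosh, Reznikov and Sarnak \cite{GRS} proved $1\ll N(F)\ll\lambda(F)^\varepsilon$. For $n=2$, Li and Young \cite{LY} proved $N(F)\ll\lambda(F)^\varepsilon$ provided that $\rho\ll\lambda(F)^\varepsilon$. Theorems 1.1 and 1.2 of \cite{LLY} give
\begin{equation}\label{eq:old}
\lambda(F)^{-\varepsilon}\ll N(F)\ll\lambda(F)^{\varepsilon}
\end{equation}
for all $n$, conditionally. Both bounds assume a weighted local Weyl law, and that $F$ and all Maass forms of smaller rank are tempered. The upper bound also assumes the Lindel\"of hypothesis and $\rho\ll\lambda(F)^\varepsilon$, and the lower bound assumes that the Langlands parameters of $F$ are well spaced. Conjecture 1.3 of \cite{LLY} predicts that $N(F)$ is asymptotic to $C\log\lambda(F)$, where $C\asymp_n1$ is a function of those parameters.

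We establish this order of magnitude in every rank under the generalized Riemann hypothesis (GRH), by which we mean that the zeros of the completed $L$-function lie on the critical line. Throughout, $n\geq2$ and $\lambda(F)$ is large in terms of $n$.

\begin{theorem}\label{thm:main}
Assume GRH for $L(s,F\times\Fb)$, and for $L(s,F\times\sigma)$ whenever $\sigma$ is an everywhere unramified unitary cuspidal representation of $GL_m$ over $\mathbb Q$ with $1\le m\le n$. Then
\[
N(F)\asymp_n\log\lambda(F).
\]
\end{theorem}

No case of the Ramanujan conjecture is assumed, at any place, and the Langlands parameters of $F$ are arbitrary. The lower bound needs much less than GRH.

\begin{theorem}\label{thm:LB}
Put $c=1/(21(n+1)^2)$. Unconditionally,
\begin{equation}\label{eq:LB}
N(F)\gg_n\rho^2\sum_{m_1^nm_2^{n-1}\cdots m_n\le\lambda(F)^c}\frac{|\lambda_F(m_1,\dots,m_n)|^2}{m_1^nm_2^{n-1}\cdots m_n},
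\end{equation}
and in particular $N(F)\gg\rho^2\gg\lambda(F)^{-\varepsilon}$. If $F$ satisfies the Ramanujan conjecture at the finite places, or if $L(s,F\times\Fb)$ satisfies GRH, then $N(F)\gg_n\log\lambda(F)$, and also $N(F)\gg_n(1-s_0)^{-1}$ for every real zero $s_0$ of $L(s,F\times\Fb)$.
\end{theorem}

Thus, for forms satisfying the Ramanujan conjecture, any proof of $N(F)\ll\log\lambda(F)$ must exclude a Landau--Siegel zero. If a factor $\lambda(F)^\varepsilon$ is acceptable, the Lindel\"of hypothesis alone suffices.

\begin{theorem}\label{thm:Lind}
If the functions $L(s,F\times\sigma)$ of Theorem \ref{thm:main} satisfy the Lindel\"of hypothesis, then $\rho^2\ll_n N(F)\ll_{n,\varepsilon}\rho^2\lambda(F)^\varepsilon$.
\end{theorem}

These results fall short of the conjecture in two respects. We do not obtain an asymptotic formula, and our upper bounds are conditional.

As in \cite{LLY}, the upper bound starts from the expression of $N(F)$ as a second moment of $GL_{n+1}\times GL_n$ $L$-functions. We estimate it by the method of Soundararajan \cite{So} and Harper \cite{Ha}. That method requires lossless orthogonality of Hecke eigenvalues in the family. Our family includes all the Eisenstein series, and when the parameters of $F$ cluster it may have bounded width in every direction but one. Proposition \ref{prop:Weyl} gives the required orthogonality unconditionally. It also contains the upper bound in the weighted local Weyl law, and a density estimate that replaces temperedness. Earlier results of this type include Blomer's weighted local Weyl law on $GL_3$ \cite{B1} and the orthogonality relations for large families in \cite{GSW,J}. Removing Kloosterman terms by a support condition is an idea found in \cite{B2,J}, and detecting non-tempered parameters by a torus translate is found in \cite{B2}. Our test function is suggested by the orbit method \cite{NV,ABN}. In Section \ref{sec:UB} we arrange Harper's argument so that it needs no Ramanujan bound; compare \cite{Hg}, which treats the $t$-aspect under that conjecture.

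The lower bound is proved without the spectral decomposition. In Section \ref{sec:Whit} we locate the $L^2$ mass of the spherical Whittaker function, uniformly in its parameters. In Section \ref{sec:LB} we use this, with Green's identity, to show that Fourier modes of $F$ stay almost orthogonal after restriction.

Implied constants, and constants named $c$ or $C$, may depend on $n$. The value of $\varepsilon>0$ may change between occurrences. We write $\langle x\rangle=1+|x|$ and $d=n+1$.

\section{Maass forms and Poincar\'e series}
Let $H=GL_n(\R)$, embedded in the upper left corner of $GL_d(\R)$, and let $\Gamma=GL_n(\Z)$. Let $U\subset H$ be the upper unipotent group, with $U(\Z)\backslash U$ of volume one, and put $\psi(u)=e(\sum_i u_{i,i+1})$. For triangular $a\in H$ put $\delta(a)=\prod_{i<j}|a_{ii}/a_{jj}|$. Let $\mu_1,\dots,\mu_d$ be the Langlands parameters of $F$, ordered so that $\alpha_k=\Im\mu_k$ is non-increasing, and set
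\[
T=2+\alpha_1-\alpha_d\asymp\lambda(F)^{1/2},\qquad \Delta=\prod_{j<k}\langle\alpha_j-\alpha_k\rangle .
\]

Let $\mathcal A$ be the set of representations $\sigma=\sigma_1\boxplus\dots\boxplus\sigma_r$ of $GL_n$ in which each $\sigma_i$ is unitary, cuspidal, and unramified at every place including infinity. Central characters are not fixed, so an integral over $\mathcal A$ includes the $t$-integral of \cite{LLY}. Write $\nu_1,\dots,\nu_n$ for the Langlands parameters of $\sigma$, with $\beta_l=\Im\nu_l$ non-increasing, and put
\[
\vartheta(\sigma)=\max_l|\Re\nu_l|,\qquad \fm(\beta)=\prod_{i<j}\langle\beta_i-\beta_j\rangle .
\]
Set $\theta=1/(d^2+1)$. By \cite{LRS}, the Langlands parameters of $F$ and $\sigma$ have real part at most $\frac12-\theta$ in modulus, and their Satake parameters at $p$ have modulus at most $p^{1/2-\theta}$. By unitarity, the Langlands parameters that are not imaginary come in \emph{pairs} $i\beta\pm\vartheta$.

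The letter $m$ will denote a matrix $\operatorname{diag}(m_1\cdots m_n,\dots,m_1m_2,m_1)$ with $m_i\in\mathbb N$, and $|m|=\det m$. The Hecke eigenvalues $\lambda_F(m)$ and $\lambda_\sigma(m)$ are products over $p$ of Schur polynomials in the Satake parameters, and
\begin{equation}\label{eq:RS}
\sum_m|\lambda_F(m)|^2|m|^{-s}=L(s,F\times\Fb)/\zeta(ds).
\end{equation}

We give the Whittaker model of a generic unitary representation of $GL_r(\R)$ the $L^2$ norm over $GL_{r-1}(\R)$ modulo its upper unipotent subgroup. This norm is $GL_r(\R)$-invariant \cite{Ba}. Let $W_\mu^*$ and $W_\nu^*$ be the completed spherical Whittaker functions. Stade's formulas \cite{St1,St2} state that
\begin{align}
\int_{U\backslash H}W^*_\mu\overline{W^*_\nu}\,|\det h|^{s-1/2}dh&=c\,L_\infty(s,F\times\sbar),\label{eq:St1}\\
\int_{U\backslash H}|W^*_\mu|^2|\det h|^{s}dh&=c\,\frac{L_\infty(1+s,F\times\Fb)}{\Gamma_\R(d+ds)}.\label{eq:St2}
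\end{align}
By positivity, the second integral converges for $s\ge-\theta$. In Stirling's formula the real parts of each pair cancel, so
\begin{equation}\label{eq:Stir}
L_\infty(1+s,F\times\Fb)\asymp\Delta^s\prod_{j<k}e^{-\pi(\alpha_j-\alpha_k)/2}\qquad(-\theta\le s\le1).
\end{equation}
The analogues of \eqref{eq:St2} and \eqref{eq:Stir} hold for $\sigma$. Let $W$ be the multiple of $W^*_\mu$ of norm one. Then
\begin{equation}\label{eq:det}
\int_{U\backslash H}|W|^2|\det h|^sdh\asymp\Delta^s\qquad(-\theta\le s\le1).
\end{equation}

Suppose $f(uh)=\psi(u)f(h)$ for $u\in U$. For a nonzero row vector $\xi\in\Z^n$ put
\[
(\cP_mf)_\xi(h)=\delta(m)^{-1/2}\sum_{\substack{\gamma\in U(\Z)\backslash\Gamma\\ m_1e_n\gamma=\xi}}f(m\gamma h),\qquad e_n=(0,\dots,0,1).
\]
After multiplying $F$ by a scalar whose modulus depends only on $n$, its Fourier expansion \cite{Go} reads
\begin{equation}\label{eq:Four}
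F\begin{pmatrix}h&x\\&1\end{pmatrix}=\sum_{\xi\ne0}F_\xi(h)e(\xi x),\qquad F_\xi=\rho\sum_m\frac{\lambda_F(m)}{|m|^{1/2}}(\cP_mW)_\xi .
\end{equation}
The next lemma is a case of the usual compatibility condition for Kloosterman sums.

\begin{lemma}\label{lem:rel}
Let $f,f'$ transform by $\psi$, and suppose that
\begin{equation}\label{eq:Kl}
\sum_{\gamma\in U(\Z)\backslash\Gamma}\int_{U(\Z)\backslash H}f(m\gamma h)\overline{f'(m'h)}\,dh
\end{equation}
converges absolutely. If $\gamma$ lies in a proper standard parabolic subgroup, then $U(\Z)\gamma U(\Z)$ contributes zero unless $m\gamma m'^{-1}\in\R^\times U$.
\end{lemma}
\begin{proof}
Put $U_\gamma=U\cap\gamma^{-1}U\gamma$. The contribution is an integral over $U_\gamma(\Z)\backslash H$, so it vanishes unless $\psi(m\gamma u\gamma^{-1}m^{-1})=\psi(m'um'^{-1})$ on $U_\gamma$. Let $w$ be the permutation indexing the Bruhat cell of $\gamma$. The condition forces $w(i+1)=w(i)+1$ whenever $w(i+1)>w(i)$. By hypothesis $w$ preserves $\{1,\dots,k\}$ for some $1\le k<n$. Hence $w$ fixes $k$ and $k+1$, and by induction it fixes every index. So $\gamma$ is upper triangular, and the condition now says that the diagonal of $m\gamma m'^{-1}$ is scalar.
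\end{proof}

The equation $m_1e_n\gamma=m_1'e_n$ puts $\gamma$ in a proper standard parabolic subgroup. Unfolding and applying the lemma therefore gives
\begin{equation}\label{eq:iso}
\int_{\Gamma\backslash H}\sum_\xi(\cP_mf)_\xi\overline{(\cP_{m'}f')_\xi}\,dh=1_{m=m'}\int_{U\backslash H}f\overline{f'}\,dh .
\end{equation}

\begin{prop}\label{prop:spec}
There is a positive measure $\omega$ on $\mathcal A$, independent of $F$, such that
\begin{equation}\label{eq:norm}
N(F)=c\,\rho^2\int_{\mathcal A}I(\sigma)\,d\omega,\qquad I(\sigma)=\frac{|\Lambda(\frac12,F\times\sbar)|^2}{L_\infty(1,F\times\Fb)L_\infty(1,\sigma\times\sbar)}.
\end{equation}
Moreover, let $f$ transform by $\psi$, be bounded, and have compact support modulo $U$. For a finitely supported sequence $c_m$, put $\Phi=\sum_m\overline{c_m}\sum_\xi(\cP_mf)_\xi$. Then
\begin{equation}\label{eq:Bessel}
\int_{\mathcal A}\Big|\sum_mc_m\lambda_\sigma(m)\Big|^2h_f(\sigma)\,d\omega\le\|\Phi\|^2,\qquad h_f(\sigma)=\sup_{W'}\frac{|\int_{U\backslash H}W'\overline f|^2}{\|W'\|^2},
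\end{equation}
where $W'$ runs over the nonzero vectors of the Whittaker model of $\sigma_\infty$.
\end{prop}
\begin{proof}
For such $W'$, let $\varphi_{W'}$ be the cusp form or Eisenstein series in $\sigma$ whose Fourier coefficient against $\psi(mum^{-1})$ is $\lambda_\sigma(m)\delta(m)^{-1/2}W'(mh)$. By Langlands' spectral decomposition \cite{MW}, the part of $\|\Phi\|^2$ coming from $\mathcal A$ is $\int\sum_{W'}|\langle\Phi,\varphi_{W'}\rangle|^2d\omega$, where $W'$ runs over an orthonormal basis. Here $\omega$ is the spectral measure weighted by the squared modulus of the first Fourier coefficient. Unfolding gives \eqref{eq:Bessel}.

Now take $F|_H$, which decreases rapidly, in place of $\Phi$. Non-spherical representations contribute nothing, and by \eqref{eq:Four} neither do non-generic ones. Unfolding against $|\det h|^{s-1/2}$ for $\Re s$ large, continuing to $s=\frac12$, and using \eqref{eq:St1} and \eqref{eq:St2}, we get \eqref{eq:norm}. This is the calculation of \cite[Proposition 2.1]{LLY}, and it does not require temperedness.
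\end{proof}

\section{Rankin--Selberg estimates}
In this section $L(s)=L(s,F\times\Fb)$. Let $a_F(p^k)$ be the $k$-th power sum of the Satake parameters of $F$ at $p$, so that $-L'/L$ has coefficients $|a_F(p^k)|^2\log p$. Put
\[
\cL=L\Big(1+\frac1{\log T}\Big),\qquad Y_p=\sum_{k\ge1}\frac{|a_F(p^k)|}{p^{k/2}}\ll p^{-\theta}.
\]

\begin{lemma}\label{lem:cL}
We have $1\le\cL\ll T^\varepsilon$ and $\rho^2\cL\gg\log T$. For every real zero $s_0$ of $L(s)$ we have $\rho^2\cL\gg(1-s_0)^{-1}$. If $L(s)$ satisfies GRH, then $\rho^2\cL\asymp\log T$.
\end{lemma}
\begin{proof}
The Hadamard factorization \cite[Theorem 5.6]{IK} gives
\begin{equation}\label{eq:Had}
\frac{L'}{L}(s)+\frac1{s-1}=\sum_\varrho\Re\frac1{s-\varrho}+O(\log T)\qquad(1<s\le2),
\end{equation}
where $\varrho$ runs over the nontrivial zeros. All terms of the sum are positive, so
\begin{equation}\label{eq:logder}
-\frac{L'}{L}\Big(1+\frac1{\log T}\Big)\ll\log T .
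\end{equation}
Bounding the prime powers up to $x$ trivially, we get $\log\cL\ll x+\log T/\log x$. The choice $x=\sqrt{\log T}$ gives $\cL\ll T^\varepsilon$, which is Xiannan Li's bound \cite{Li}.

Next integrate \eqref{eq:Had} from $1$ to $1+1/\log T$. The left side becomes $\log(\rho^2\cL/\log T)$. Keeping no zero, or only $s_0$, gives the lower bounds; trivial zeros cause no difficulty, as their real parts are at most $1-2\theta$. Under GRH the sum in \eqref{eq:Had} is $O(\log T)$.
\end{proof}

\begin{lemma}\label{lem:Mert}
If $F$ satisfies the Ramanujan conjecture at the finite places, or if $L(s)$ satisfies GRH, then
\begin{equation}\label{eq:Mert}
\sum_{p\le x}Y_p^2\log p\ll\log x+(\log T)^{1-\theta}\qquad(x\ge2).
\end{equation}
\end{lemma}
\begin{proof}
In the first case $Y_p\ll p^{-1/2}$. For the second, put $u_k=a_F(p^k)p^{-k/2}$. The series $\sum u_kX^k$ is a rational function with denominator $\prod_{i\le d}(1-z_iX)$, where $|z_i|\le2^{-\theta}$. Its numerator has degree at most $d$ and coefficients $O(\max_{k\le d}|u_k|)$. Cauchy's estimate on $|X|=2^{\theta/2}$ shows that $Y_p^2\ll\sum_{k\le d}|u_k|^2$.

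Under GRH every zero of $L(s)$ has real part at most $1-2\theta$. Shifting a contour to $\Re s=1-\theta$ gives $\sum|a_F(p^k)|^2e^{-p^k/x}\log p\ll x+x^{1-\theta}\log T$. Together with the trivial bound, this yields
\[
\sum_{x<p^k\le2x}\frac{|a_F(p^k)|^2\log p}{p^k}\ll1+\min(x^{1-2\theta},x^{-\theta}\log T).
\]
Now sum dyadically up to $x^d$.
\end{proof}

Write $\Sigma(M)=\sum_{|m|\le M}|\lambda_F(m)|^2/|m|$.

\begin{lemma}\label{lem:short}
If \eqref{eq:Mert} holds, then $\Sigma(T^c)\gg_c\cL$ for fixed $c>0$ and large $T$.
\end{lemma}
\begin{proof}
Let $x=T^{c'}$. Choose $m$ at random among those for which $|m|$ has no prime factor above $x$, with probability proportional to $|\lambda_F(m)|^2/|m|$. By \eqref{eq:RS}, the mean of $\log|m|$ is at most $\sum_{p\le x}Y_p^2\log p$. This is at most $\frac c2\log T$ if $c'$ is small. Markov's inequality gives $\Sigma(T^c)\gg\prod_{p\le x}L_p(1)$. Finally, $\prod_{p>x}L_p(1+1/\log T)\ll1$ by \eqref{eq:logder}.
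\end{proof}

\section{A twisted local Weyl law}
A \emph{polynomial of length $M$} is a function $A(\sigma)=\sum_{|m|\le M}c_m\lambda_\sigma(m)$. The Schur polynomials are a homogeneous basis for the symmetric polynomials in $n$ variables. Hence lengths multiply under products, and the power sum $a_\sigma(p^k)$ has length $p^k$. Let $\E$ denote expectation in the model in which the Satake parameters at the various primes are the eigenvalues of independent Haar distributed $n\times n$ unitary matrices. Then $\E|A|^2=\sum|c_m|^2$.

\begin{prop}\label{prop:Weyl}
Let $\tau_1\ge\dots\ge\tau_n$ and $R\ge1$. Suppose that $l_0$ is an index with $|\tau_{l_0}-\tau_l|\ge3(R-1)$ for all $l\ne l_0$. Put $R_{l_0}=R$ and $R_l=1$ otherwise, and let $\mathcal B$ be the set of $\sigma\in\mathcal A$ with $|\beta_l-\tau_l|\le R_l$ for all $l$. Then every polynomial $A$ of length $R^{1/d}$ satisfies
\[
\int_{\mathcal B}R^{2\vartheta(\sigma)/d}\,|A(\sigma)|^2\,d\omega\ll R\,\fm(\tau)\,\E|A|^2 .
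\]
\end{prop}

When $R=1$ there is no condition on $\tau$, and this is the upper bound in the weighted local Weyl law of \cite{LLY}.

We first construct the test function. Put $X=R^{1/d}$ and $D_{ij}=\langle\tau_i-\tau_j\rangle$. The hypothesis gives $\langle\beta_i-\beta_j\rangle\asymp D_{ij}$ on $\mathcal B$, and an index $k<n$ with $D_{k,k+1}\ge R$. Fix $j_0\in\{0,\dots,n-1\}$ with $j_0\ne k$. Let $a$ be a positive diagonal matrix whose ratios $y_r=a_r/a_{r+1}$, for $1\le r<n$, are
\[
y_k=R,\qquad y_{j_0}=1/X\ \ (\text{if }j_0\ne0),\qquad y_r=1\ \ \text{otherwise}.
\]
Let $\kappa>0$ be a small constant. Let $\Omega$ be the set of lower triangular $b$ with positive diagonal, $|b_{ij}|\le\kappa$ for $i>j$, and $|\log b_{ll}|\le\kappa/R_l$. Write $\chi_\nu(b)=\prod_l|b_{ll}|^{\nu_l}$, and define
\[
f(uab)=\psi(u)\chi_{i\tau}(b)\qquad(u\in U,\ b\in\Omega),
\]
with $f=0$ elsewhere. Then $\|f\|^2=\int_{U\backslash H}|f|^2\asymp\delta(a)^{-1}R^{-1}$.

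\begin{lemma}\label{lem:geom}
If $c_m$ is supported on $|m|\le X$, then $\|\Phi\|^2=\|f\|^2\sum|c_m|^2$ in \eqref{eq:Bessel}.
\end{lemma}
\begin{proof}
Unfolding leads to the sums \eqref{eq:Kl} with $f'=f$. If $\gamma$ contributes, then $m\gamma m'^{-1}\in UgU$ for some $g\in a\Omega\Omega^{-1}a^{-1}$. All entries of $g$ are $O(X)$, and $g_{ij}\ll\kappa X/R$ when $j\le k<i$.

List the maximal minors of the last $n-k$ rows of a matrix in lexicographic order of their column sets. The position and value of the first nonzero minor do not change under multiplication by $U$ on either side. For $g$, every minor but the last is $O(\kappa X^n/R)=O(\kappa/X)$. For $m\gamma m'^{-1}$, every nonzero minor has modulus at least $1/|m'|\ge1/X$. So for small $\kappa$ only the last minor can be nonzero, which means that $\gamma$ lies in the standard parabolic subgroup of type $(k,n-k)$.

By Lemma \ref{lem:rel} we may assume $m\gamma m'^{-1}\in tU$, with $t=\pm m_1/m_1'$. The support of $f$ then forces $t\Omega$ to meet $\Omega$, so $t>0$ and $|\log t|\le2\kappa/R$. As $m_1,m_1'\le R$, we get $t=1$. Thus $m=m'$ and $\gamma\in U(\Z)$.
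\end{proof}

\begin{lemma}\label{lem:loc}
Let $\sigma\in\mathcal B$. Order $\nu$ so that $\beta$ is non-increasing and the two members of each pair are adjacent, in either order. Then
\[
h_f(\sigma)\gg\frac{|\chi_\nu(a)|^2\,\|f\|^2}{R\,\fm(\tau)} .
\]
\end{lemma}
\begin{proof}
Realize $\sigma_\infty$ on the smooth functions $w$ with $w(bg)=\chi_\nu(b)\delta(b)^{-1/2}w(g)$ for lower triangular $b$. Let $W_w(g)=\int_Uw(ug)\overline\psi(u)\,du$ be the Jacquet integral, analytically continued.

\emph{Norms.} The pairs define a Levi subgroup with blocks of size at most two, and $\sigma_\infty$ is unitarily induced from characters and complementary series on these blocks. Give each factor the invariant norm in which the spherical vector with value $1$ at the identity has length one. This defines an invariant norm $\|w\|$, for which the spherical vector $w_0$ with $w_0(1)=1$ has $\|w_0\|\asymp1$. We have
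\[
W_{w_0}=c\,W^*_\nu\prod_{i<j}\Gamma_\R(1+\nu_j-\nu_i)^{-1}.
\]
Since the members of a pair are adjacent, their real parts cancel in Stirling's formula for this product. Hence \eqref{eq:St2} and \eqref{eq:Stir} for $\sigma$ give $\|W_{w_0}\|\asymp1$. Invariant norms are proportional, so $\|W_w\|\asymp\|w\|$ for every $w$.

\emph{The vector.} Write $v\in U$ as $v'v''$, with $v'$ in the Levi subgroup and $v''$ in the unipotent radical. Fix a nonnegative smooth bump function $\phi$ on $[-1,1]$. Let $w$ be supported on the open cell, with $w(v)$ equal to the product of $\phi(D_{ij}x_{ij}/\kappa)$ over all coordinates $x_{ij}$ of $v'$ and $v''$. Within a pair $D_{i,i+1}\asymp1$. So the bump functions used for the complementary series have bounded norm, uniformly for $\vartheta\le\frac12-\theta$, and $v_{ij}\ll\kappa/D_{ij}$ on the support of $w$. It follows that
\begin{equation}\label{eq:w}
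\int_Uw(v)\,dv\asymp\fm(\tau)^{-1},\qquad \|W_w\|^2\ll\fm(\tau)^{-1}.
\end{equation}

\emph{The Whittaker function.} For $b\in\Omega$,
\[
W_w(ab)=\chi_\nu(a)\delta(a)^{1/2}\int_Uw(ub)\,e\Big(-\sum_ry_ru_{r,r+1}\Big)du .
\]
For $v\in U$ in the support of $w$, factor $bvb^{-1}=b'u$ with $b'$ lower triangular and $u\in U$. Then $ub=b'^{-1}bv$. The map $v\mapsto u$ parametrizes the compact support of the integrand, with Jacobian $1+O(\kappa)$.

For $r<n$, the quantities $b'_{11}\cdots b'_{rr}$ and $u_{r,r+1}$ are smooth functions of $(b,v)$. If $v_{ij}=0$ for all $i\le r<j$, then $bvb^{-1}$ is block lower triangular, and they equal $1$ and $0$. For these $i,j$ we have $D_{ij}\ge D_{r,r+1}$. Therefore
\[
b'_{11}\cdots b'_{rr}=1+O(\kappa/D_{r,r+1}),\qquad u_{r,r+1}\ll\kappa/D_{r,r+1}.
\]
Also $\det b'=1$, and both $y_r$ and $\nu_r-\nu_{r+1}$ are $O(D_{r,r+1})$. So $\chi_\nu(b')$ and the additive character are both $1+O(\kappa)$. The definition of $\Omega$ gives $\chi_\nu(b)=\chi_{i\tau}(b)(1+O(\kappa))$. We conclude that
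\[
W_w(ab)=\chi_\nu(a)\delta(a)^{1/2}\chi_{i\tau}(b)\,(1+O(\kappa))\int_Uw(v)\,dv .
\]
For small $\kappa$ this gives $|\int W_w\overline f|\gg|\chi_\nu(a)|\delta(a)^{1/2}\|f\|^2/\fm(\tau)$, and the lemma follows from \eqref{eq:w}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Weyl}]
We have $|\chi_\nu(a)|=\prod y_r^{\Re\nu_r}$, the product being over the $r$ such that $(\nu_r,\nu_{r+1})$ is a pair. If $k$ is such an index, then $R\ll1$ and $|\chi_\nu(a)|\asymp1$. Otherwise $j_0=0$ gives $|\chi_\nu(a)|=1$. If moreover $\vartheta(\sigma)>0$, we instead let $j_0$ be the position of the widest pair, ordered so that $\Re\nu_{j_0}=-\vartheta(\sigma)$, and get $|\chi_\nu(a)|=X^{\vartheta(\sigma)}$. Thus each $\sigma\in\mathcal B$ has $|\chi_\nu(a)|\gg X^{\vartheta(\sigma)}$ for some $j_0$. Insert the two lemmas in \eqref{eq:Bessel} and sum over $j_0$.
\end{proof}

\section{The Archimedean weight}
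Following \cite[Section 5]{LLY}, put
\begin{gather*}
q(\beta)=e^{-\pi r(\beta)/2}\prod_{k,l}\langle\alpha_k-\beta_l\rangle^{-1/2},\\
r(\beta)=\sum_{k,l}|\alpha_k-\beta_l|-\sum_{j<k}|\alpha_j-\alpha_k|-\sum_{i<j}|\beta_i-\beta_j| .
\end{gather*}
Let $I_l=[\alpha_{l+1},\alpha_l]$, and define $v(\beta)=\prod_lv_l(\beta_l)$, where
\[
v_l(x)=e^{-\operatorname{dist}(x,I_l)}\langle x-\alpha_l\rangle^{-1/2}\langle x-\alpha_{l+1}\rangle^{-1/2}.
\]
Note that $\int_\R v_l\ll1$. We need the following version of \cite[Lemmas 5.2 and 6.1]{LLY}, which loses nothing outside the interlacing region.

\begin{lemma}\label{lem:q}
If $\beta_1\ge\dots\ge\beta_n$, then $q(\beta)\fm(\beta)\ll v(\beta)$.
\end{lemma}
\begin{proof}
Let $J(x)=\#\{k:\alpha_k\le x\}-\#\{l:\beta_l\le x\}$. Counting the pairs of points separated by $x$ gives $r(\beta)=\int_\R J(x)(J(x)-1)\,dx$. For almost every $x$, the number of $l$ such that $x$ separates $\beta_l$ from $I_l$ is $\max(0,-J(x),J(x)-1)$. Hence $r(\beta)\ge2\sum_l\operatorname{dist}(\beta_l,I_l)$.

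Suppose first that $\beta_l\in I_l$ for all $l$. Then $|\alpha_k-\beta_l|$ is at least $|\beta_k-\beta_l|$ if $k<l$, and at least $|\beta_{k-1}-\beta_l|$ if $k>l+1$. So the factors of $q$ with $k\ne l,l+1$ have product at most $\fm(\beta)^{-1}$, as required. In general, move each $\beta_l$ to the nearest point of $I_l$. This changes the algebraic factors by a bounded power of $1+\sum_l\operatorname{dist}(\beta_l,I_l)$, which the exponential absorbs.
\end{proof}

We use the Lindel\"of hypothesis in the form
\begin{equation}\label{eq:LH}
L(s,F\times\sbar)\ll(T+|\beta|+|s|)^\varepsilon\qquad(\Re s\ge\tfrac12,\ \sigma\in\mathcal A).
\end{equation}
It follows from GRH by Littlewood's three circles argument. No Ramanujan bound is needed for this: $\log L$ is bounded on $\Re s\ge3$, and the boundedly many trivial zeros in $\Re s>\frac12$ can be divided out first.

\begin{lemma}\label{lem:I}
If $\vartheta(\sigma)\le\theta/2$, then $I(\sigma)\asymp q(\beta)|L(\frac12,F\times\sbar)|^2$. Under \eqref{eq:LH} we have $I(\sigma)\ll(T+|\beta|)^\varepsilon q(\beta)$ for every $\sigma\in\mathcal A$.
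\end{lemma}
\begin{proof}
In the first case $\Re(\frac12+\mu_k+\overline{\nu_l})\ge\theta/2$, and the claim follows from Stirling's formula and \eqref{eq:Stir}. In general $L_\infty(s,F\times\sbar)$ may have poles near $\frac12$. Choose a circle about $\frac12$, of radius between $\varepsilon$ and $2\varepsilon$, at distance $\gg\varepsilon$ from these poles. Since $\Lambda$ is entire and $|\Lambda(s)|=|\Lambda(1-\overline s)|$, its value at $\frac12$ is bounded by its maximum on the right half of the circle. There we apply Stirling's formula and \eqref{eq:LH}.
\end{proof}

\section{The upper bound}\label{sec:UB}
Fix $l_0$ with $|I_{l_0}|\gg T$. Call $\beta$ \emph{regular} if $\beta_{l_0}$ lies in $I_{l_0}$ at distance at least $T^{3/4}$ from its endpoints, and $\operatorname{dist}(\beta_l,I_l)\le T^{1/2}$ for all $l$. Cover $\mathcal A$ by unit boxes, on which $v$ and $\fm$ vary by bounded factors. Under \eqref{eq:LH}, Proposition \ref{prop:Weyl} with $R=1$ and Lemmas \ref{lem:q} and \ref{lem:I} give
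\begin{equation}\label{eq:irr}
\int_{\mathcal A}I(\sigma)\,d\omega\ll T^\varepsilon,\qquad\int_{\beta\text{ not regular}}I(\sigma)\,d\omega\ll T^{-1/8+\varepsilon}.
\end{equation}
The first estimate is the upper bound in Theorem \ref{thm:Lind}.

For the rest of this section we assume the hypotheses of Theorem \ref{thm:main}. Let $R=T^{1/2}$. Cover the regular $\beta$ by the boxes $\mathcal B$ of Proposition \ref{prop:Weyl} that meet them and have $\tau_{l_0}\in R\Z$ and $\tau_l\in\Z$ for $l\ne l_0$. These satisfy $|\tau_{l_0}-\tau_l|\gg T^{3/4}$ and $|\tau|\ll T$, and again $v$ and $\fm$ vary by bounded factors on each.

\begin{prop}\label{prop:mom}
For each of these boxes,
\[
\int_{\sigma\in\mathcal B,\ \vartheta(\sigma)\le\theta/2}|L(\tfrac12,F\times\sbar)|^2\,d\omega\ll R\,\fm(\tau)\,\cL .
\]
\end{prop}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
By Proposition \ref{prop:Weyl}, the $\sigma\in\mathcal B$ with $\vartheta(\sigma)>\theta/2$ have measure $O(R^{1-\theta/d}\fm(\tau))$. For them we use the pointwise bound of Lemma \ref{lem:I}, and for the others Proposition \ref{prop:mom}. With Lemma \ref{lem:q} this gives $\int_{\mathcal B}I\,d\omega\ll Rv(\tau)\cL$. The sum of $Rv(\tau)$ over the boxes is $O(1)$. Hence \eqref{eq:norm}, \eqref{eq:irr} and Lemma \ref{lem:cL} give $N(F)\ll\rho^2\cL\ll\log T$.
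\end{proof}

The proof of Proposition \ref{prop:mom} starts from Soundararajan's inequality. Put
\[
t_x(p^k)=\frac{\overline{a_F(p^k)}\,a_\sigma(p^k)}{k\,p^{k/2}}\,w_x(p^k),\qquad w_x(y)=y^{-1/\log x}\max\Big(0,1-\frac{\log y}{\log x}\Big).
\]

\begin{lemma}\label{lem:Sound}
If $|\beta|\ll T$, $\vartheta(\sigma)\le\theta/2$ and $2\le x\le T$, then
\[
\log|L(\tfrac12,F\times\sbar)|\le\Re\sum_{p^k\le x}t_x(p^k)+O\Big(\frac{\log T}{\log x}\Big).
\]
\end{lemma}
\begin{proof}
We follow \cite{So}; see also \cite{Ch}. The trivial zeros of $L(s)=L(s,F\times\sbar)$ have real part at most $\frac12-\frac\theta2$. So $-\Re\frac{L'}L(s)=O(\log T)-\sum_\varrho\Re\frac1{s-\varrho}$ for $\frac12<s\le2$. Put $s_1=\frac12+1/\log x$ and $Z=\sum_\varrho\Re\frac1{s_1-\varrho}\ge0$. Integrating from $\frac12$ to $s_1$ gives
\[
\log|L(\tfrac12)|-\log|L(s_1)|\le\frac{O(\log T)-Z/2}{\log x}.
\]
The explicit formula with kernel $x^z/z^2$, integrated from $s_1$ to $\infty$, gives
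\[
\log|L(s_1)|\le\Re\sum_{p^k\le x}t_x(p^k)+\frac{O(\log T)-Z+Z/e}{\log x}+O(1).
\]
Add the two inequalities and discard the negative multiple of $Z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mom}]
We use Harper's decomposition \cite{Ha}, with truncated exponentials as in \cite{RS}. High prime powers cannot be discarded pointwise. We keep them until we pass to the random model, where they are harmless.

\emph{The blocks.} Let $k_0=\lceil2/\theta\rceil$ and $\gamma=\theta/8$. Define the \emph{size} of $p^k$ to be $p$ if $k\le k_0$, and $p^k$ otherwise. Let $K$ be a large constant; the constants $C$ and $c$ below do not depend on it. Put
\[
K_j=e^{J-j}K,\qquad x_j=T^{1/K_j}\quad(1\le j\le J),\qquad x_0=1,
\]
where $J$ is least such that $x_1\le(\log T)^{1/(4k_0)}$. Then $K_1\asymp\log T/\log\log T$. From \eqref{eq:Mert} we obtain
\begin{equation}\label{eq:V}
\sum_{p\le x_j}Y_p^2\frac{\log p}{\log x_j}\ll K_j^{1-\theta},\qquad V_j:=\sum_{x_{j-1}<p\le x_j}Y_p^2\ll K_j^{1-4\gamma}.
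\end{equation}
For $j\geq2$ the second bound follows from the first, and $V_1\ll(\log T)^{1-\theta}$ directly. For $i\le j$, let $P_{i,j}$ be the sum of $t_{x_j}(p^k)$ over the prime powers with size in $(x_{i-1},x_i]$. It is a polynomial of length $x_i^{k_0}$.

\emph{A majorant.} Let $E_i$ be the Taylor polynomial of $e^z$ of degree $\ell_i=\lceil10K_i^{1-\gamma}\rceil$. For all $z\in\mathbb C$,
\begin{equation}\label{eq:Tay}
|E_i(z)-e^z|\le e^{-\ell_i+3|z|}.
\end{equation}
Given $\sigma$, let $j\le J$ be largest such that $|P_{i,l}|\le K_i^{1-\gamma}$ for all $i\le j$ and all $l\ge i$. Trivially $P_{1,l}\ll x_1^{2k_0}\le(\log T)^{1/2}$, so $j\ge1$. Apply Lemma \ref{lem:Sound} with $x=x_j$, and then \eqref{eq:Tay}. We get
\begin{equation}\label{eq:maj}
|L(\tfrac12,F\times\sbar)|^2\ll\sum_{j=1}^Je^{CK_j}B_j\prod_{i\le j}|E_i(P_{i,j})|^2,
\end{equation}
where $B_J=1$ and, for $j<J$,
\[
B_j=\sum_{l=j+1}^J\bigg|\frac{P_{j+1,l}}{K_{j+1}^{1-\gamma}}\bigg|^{2s_j},\qquad s_j=\lfloor cK_{j+1}\rfloor .
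\]
Indeed $B_j\ge1$ for the index $j$ attached to $\sigma$. The right side of \eqref{eq:maj} is a sum of squared moduli of polynomials of length $T^{k_0(c+11\sum_iK_i^{-\gamma})}$. This is at most $R^{1/d}$ if $c$ is small and $K$ is large. By Proposition \ref{prop:Weyl}, it remains to show that the expectation of the right side is $O(\cL)$.

\emph{The expectation.} Let $P'_{i,j}$ be the part of $P_{i,j}$ with $k\le k_0$. In the random model $|a_\sigma(p^k)|\le n$. Hence $|P_{i,j}-P'_{i,j}|\le\epsilon_i$ for constants $\epsilon_i$ with
\[
\sum_i\epsilon_i\ll\sum_p\sum_{k>k_0}p^{-k\theta}\ll1 .
\]
The $P'_{i,j}$ with different $i$ are independent. Each is a sum, over $x_{i-1}<p\le x_i$, of independent variables $X_{p,j}=\sum_{k\le k_0}t_{x_j}(p^k)$ with mean zero and $|X_{p,j}|\le nY_p$. Hoeffding's inequality gives
\begin{equation}\label{eq:Hoef}
\E\,e^{6|P'_{i,j}|}\ll e^{CV_i},\qquad\E|P'_{i,j}|^{2s}\le(CsV_i)^s .
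\end{equation}
By \eqref{eq:Tay},
\[
|E_i(P_{i,j})|\le e^{3\epsilon_i}\big(e^{\Re P'_{i,j}}+e^{-\ell_i+3|P'_{i,j}|}\big).
\]
The first term in parentheses has $L^2$ norm at least $1$, by Jensen's inequality. The second has $L^2$ norm at most $e^{-\ell_i/2}$ for large $K$, by \eqref{eq:V} and \eqref{eq:Hoef}. Bounding $|P_{j+1,l}|$ by $|P'_{j+1,l}|+\epsilon_{j+1}$ and using independence, we find that
\begin{equation}\label{eq:EB}
\E\Big(B_j\prod_{i\le j}|E_i(P_{i,j})|^2\Big)\ll b_j\prod_{p\le x_j}\E\,e^{2\Re X_{p,j}},
\end{equation}
where $b_J=1$ and $b_j=(J-j)(CK_{j+1}^{-2\gamma})^{s_j}$ for $j<J$.

We compare $X_{p,j}$ with the logarithm of a full Euler factor,
\[
X_p=\sum_{k\ge1}\frac{\overline{a_F(p^k)}\,a_\sigma(p^k)}{k\,p^{k(1+1/\log T)/2}} .
\]
Cauchy's identity and \eqref{eq:RS} give $\prod_{p\le x_j}\E\,e^{2\Re X_p}\le\cL$. Both $X_p$ and $X_{p,j}$ have mean zero and are $O(Y_p)$, and their difference is $O(Y_p\log p/\log x_j+p^{-2})$. The mean value theorem applied to $e^x-x$ gives
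\[
\E\,e^{2\Re X_{p,j}}-\E\,e^{2\Re X_p}\ll Y_p^2\frac{\log p}{\log x_j}+\frac1{p^2}.
\]
Since $\E\,e^{2\Re X_p}\ge1$, it follows from \eqref{eq:V} that the product in \eqref{eq:EB} is $O(e^{CK_j}\cL)$. The expectation of \eqref{eq:maj} is therefore $\ll\cL\sum_jb_je^{2CK_j}$. For $j<J$ and large $K$ we have $-\log b_j\gg K_j\log K_j$, so the sum is $O(1)$.
\end{proof}

\section{A Whittaker function}\label{sec:Whit}
This section is unconditional and purely Archimedean. Write $h\in H$ as $uak$, with $u\in U$, $k\in O_n(\R)$ and $a=\operatorname{diag}(a_1,\dots,a_n)$ positive. We regard $|W|^2dh$ as a probability measure on $U\backslash H$.

\begin{prop}\label{prop:Whit}
There are numbers $Z_n\gg\dots\gg Z_1\asymp T$ with $Z_1\cdots Z_n\le\Delta$, such that with probability at least $\frac12$ we have $a_{d-r}\asymp Z_r$ for all $1\le r\le n$.
\end{prop}

For $1\le r\le n$ we take
\[
Z_r=\min_{\substack{S\subset\{1,\dots,d\}\\|S|=r}}\ \max_{k\notin S}\ \prod_{j\in S}\langle\alpha_j-\alpha_k\rangle .
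\]
The proof uses a form of the Lax matrix of the Toda lattice. For the role of that system in the size of Whittaker functions, see \cite{BT}.

\begin{lemma}\label{lem:mom}
We have $\int_{U\backslash H}a_{d-r}^2|W|^2dh\ll Z_r^2$.
\end{lemma}
\begin{proof}
Let the matrix units $E_{ij}\in\mathfrak{gl}_d(\R)$ act by right differentiation, and let $\sE$ be the $d\times d$ matrix of operators with $\sE_{kj}=E_{jk}$. Put $W^r_{ki}=(\sE^r)_{ki}W$. We have
\[
[E_{ab},(\sE^r)_{ki}]=1_{b=i}(\sE^r)_{ka}-1_{a=k}(\sE^r)_{bi}.
\]
As $W$ is spherical, it follows for $j\ne k$ that
\begin{equation}\label{eq:K}
(E_{jk}-E_{kj})W^r_{ji}=1_{k=i}W^r_{jj}-W^r_{ki}-1_{j=i}W^r_{jk}.
\end{equation}
At a positive diagonal matrix $a\in GL_d(\R)$, the operator $E_{j,j+1}$ multiplies a Whittaker function by $\iota a_j/a_{j+1}$, where $\iota=2\pi\sqrt{-1}$, and $E_{jk}$ gives zero if $k>j+1$. So for $k>i$ we have, on such matrices,
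\[
W^{r+1}_{ki}=\iota\frac{a_{k-1}}{a_k}W^r_{k-1,i}+\Big(a_k\frac\partial{\partial a_k}-d+k\Big)W^r_{ki}+\iota\frac{a_k}{a_{k+1}}W^r_{k+1,i},
\]
where the last term is absent if $k=d$. By induction, $W^r_{ki}(a)=0$ for $k>i+r$, and $W^r_{i+r,i}(a)=\iota^r(a_i/a_{i+r})W(a)$.

Let $g$ be a monic polynomial of degree $r$, and take $a_d=1$. Then the $(d,d-r)$ entry of $g(\sE)W$ at $a$ is $\iota^ra_{d-r}W(a)$. The sum of the squared moduli of all the entries is right $O_d(\R)$-invariant. Hence
\begin{equation}\label{eq:gE}
\int_{U\backslash H}a_{d-r}^2|W|^2dh\le\|g(\sE)W\|^2,
\end{equation}
where the squared norm of a matrix is the sum of the squared norms of its entries.

Let $\mathcal V$ be the span of the matrices $\sE^jW$, $j\geq0$. The characteristic identity \cite[Section 7.2]{Mo} says that $\prod_{k=1}^d(\sE-z_k)=0$ on our representation, where $z_k=\mu_k+O(1)$. So $\dim\mathcal V\le d$. Each $E_{jk}$ is skew-Hermitian, so for $w\in\mathcal V$ we get from \eqref{eq:K} that
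\[
2\Re\langle\sE w,w\rangle=\sum_{i,j,k}\langle(E_{jk}-E_{kj})w_{ji},w_{ki}\rangle\ll\|w\|^2 .
\]
In an orthonormal basis of $\mathcal V$ that makes $\sE$ triangular, its off-diagonal entries are therefore $O(1)$. Thus $(z-\sE)^{-1}=O(1)$ on $\mathcal V$ if $|z-z_k|\ge1$ for all $k$.

Take $g(z)=\prod_{j\in S}(z-z_j)$, where $S$ attains $Z_r$. Express $g(\sE)$ as the Cauchy integral of $g(z)(z-\sE)^{-1}$ around the union of the unit discs centered at the $z_k$. If a component of this union contains only $z_k$ with $k\in S$, the integrand is holomorphic on it and it contributes zero. On every other component $g(z)\ll Z_r$. So $\|g(\sE)W\|\ll Z_r$, and \eqref{eq:gE} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Whit}]
Clearly $Z_1\asymp T$. Let $S$ attain $Z_{r+1}$, fix $k\notin S$, and let $i\in S$ minimize $|\alpha_i-\alpha_k|$. Then $\langle\alpha_j-\alpha_i\rangle\le2\langle\alpha_j-\alpha_k\rangle$ for $j\in S$, and the set $S\setminus\{i\}$ shows that $Z_r\le2^rZ_{r+1}$.

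Next order the indices greedily, in the manner of Leja, so that $k_{r+1}$ maximizes $\prod_{s\le r}\langle\alpha_{k_s}-\alpha_k\rangle$ among the remaining $k$. This maximum is at least $Z_r$, and the product of the maxima is $\Delta$. Hence $Z_1\cdots Z_n\le\Delta$.

By Lemma \ref{lem:mom}, \eqref{eq:det} with $s=-\theta$, and Markov's inequality, with probability at least $\frac12$ we have $a_{d-r}\le CZ_r$ for all $r$ and also $a_1\cdots a_n\ge\Delta/C$. These inequalities force $a_{d-r}\gg Z_r$ for all $r$.
\end{proof}

\section{The lower bound}\label{sec:LB}
Put $M=T^{1/(10d^2)}$ and $\epsilon_0=T^{-1/4}$. We shall prove unconditionally that
\begin{equation}\label{eq:goal}
N(F)\gg\rho^2\Sigma(M).
\end{equation}
By \eqref{eq:Four}, $F=\sum_\xi F_\xi$ on $H$. We have $F_\xi(\gamma h)=F_{\xi\gamma}(h)$ for $\gamma\in\Gamma$, and hence $F_{-\xi}=F_\xi$, as $F$ is spherical. Write $\nabla$ for the vector of derivatives $E_{ij}$ with $i,j\le n$.

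\begin{lemma}\label{lem:Sob}
We have
\[
\int_{\Gamma\backslash H,\ |\det h|\ge1}\sum_\xi\Big(1+\frac{|\xi h|}T\Big)^{2n}\big(|F_\xi|^2+T^{-2}|\nabla F_\xi|^2\big)\,dh\ll\rho^2T^\varepsilon .
\]
\end{lemma}
\begin{proof}
Let $D$ be a monomial of bounded degree $r$ in the $E_{ij}$ with $i\le n$ and $j\le d$. The Rankin--Selberg unfolding, that is \eqref{eq:Four} and \eqref{eq:iso}, gives
\[
\int_{\Gamma\backslash H}\sum_\xi|(DF)_\xi|^2|\det h|^\varepsilon dh\le\rho^2\cL\int_{U\backslash H}|DW|^2|\det h|^\varepsilon dh .
\]
A derivative of order $j$ of the spherical unit vector $W$ has norm $O(T^j)$. The commutator of each of our $E_{ij}$ with $|\det h|^\varepsilon$ is a constant multiple of $|\det h|^\varepsilon$. Moving all derivatives onto one factor and using Cauchy--Schwarz and \eqref{eq:det}, we see that the last integral is $O(T^{2r}\Delta^\varepsilon)$. The lemma follows, because $\cL\ll T^\varepsilon$ and $E_{id}$ multiplies the $\xi$-th Fourier coefficient by $\iota(\xi h)_i$.
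\end{proof}

Let $W^\flat$ be $W$ times the indicator function of the set in Proposition \ref{prop:Whit}, so that $\frac12\le\|W^\flat\|^2\le1$. Define
\[
Q_\xi=\sum_{|m|\le M}\frac{\lambda_F(m)}{|m|^{1/2}}(\cP_mW^\flat)_\xi .
\]
If $W^\flat(m\gamma h)\ne0$ and $|m|\le M$, then the Iwasawa coordinates of $\gamma h$ satisfy
\begin{equation}\label{eq:GS}
a_i\asymp Z_{d-i}/m_{ii},\qquad\text{so}\qquad a_i\gg T/M\quad\text{and}\quad a_i\gg a_j/M\ \ (i<j).
\end{equation}
These are the Gram--Schmidt lengths of a basis of the lattice $\Z^nh$, taken from the last row upwards. Let $\ell(h)$ be the length of a shortest nonzero vector of this lattice. Wherever a term of $Q_\xi(h)$ is nonzero, we thus have
\begin{equation}\label{eq:supp}
|\xi h|\asymp T,\qquad\ell(h)\gg T/M,\qquad|\det h|\ll\Delta .
\end{equation}
We measure the isolation of the length $|\xi h|$ by
\[
g_\xi(h)=\min_{\xi'\ne0,\pm\xi}\Big|\log\frac{|\xi'h|}{|\xi h|}\Big| .
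\]
Choose a cutoff $\eta_\xi(h)\in[0,1]$, a product of piecewise linear functions of $\log|\xi h|$, $\log\ell(h)$, $\log|\det h|$ and $g_\xi(h)$, as follows. It equals $1$ when \eqref{eq:supp} holds and $g_\xi\ge2\epsilon_0$. It vanishes unless $g_\xi\ge\epsilon_0$ and \eqref{eq:supp} holds with slightly weaker constants. The four functions are uniformly Lipschitz, so we may arrange that $\nabla\eta_\xi\ll\epsilon_0^{-1}$. The supports lie over a compact subset of $\Gamma\backslash H$ on which $|\det h|\ge1$. Put
\[
S=\int_{\Gamma\backslash H}\sum_\xi\eta_\xi|F_\xi|^2dh .
\]

\begin{lemma}\label{lem:diag}
We have $S\gg\rho^2\Sigma(M)$.
\end{lemma}
\begin{proof}
All norms and inner products here are those of \eqref{eq:iso}. We first show that the cutoff removes little of $Q$.

Fix $m$ and $h$. At most $O(M^{n^2})$ cosets $U(\Z)\gamma$ satisfy \eqref{eq:GS}. Indeed, the last row of $\gamma h$ is a vector of length $a_n$ in a lattice whose minimum is $\gg a_n/M$, so it has $O(M^n)$ possible values; now project orthogonally to this row and repeat. By Cauchy--Schwarz and unfolding,
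\[
\|(1-\eta)\cP_mW^\flat\|^2\ll\frac{M^{n^2}}{\delta(m)}\int_{U(\Z)\backslash H}|W^\flat(mh)|^2\,1_{g_\xi(h)<2\epsilon_0}\,dh,\qquad\xi=m_1e_n .
\]
Write $h=uak$, with $a$ as in \eqref{eq:GS} and the entries of $u$ in $[0,1]$. The factor $|W^\flat(mh)|^2$ does not depend on $u$. We bound the measure of the $u$ for which some $\xi'\ne\pm\xi$ has $|\log(|\xi'h|/|\xi h|)|<2\epsilon_0$.

Such a $\xi'$ is not a multiple of $e_n$, because $m_1\le M$. Its entries are $O(M)$, by \eqref{eq:GS}. Moreover
\[
|\xi'h|^2-|\xi h|^2=a_n^2\Big(\xi'_n+\sum_{i<n}\xi'_iu_{in}\Big)^2+(\text{terms free of the last column of }u),
\]
and this must be $O(\epsilon_0T^2)$. Choose $i<n$ with $\xi_i'\ne0$. Then $u_{in}$ is confined to a set of measure $O(\epsilon_0^{1/2}M)$. Summing over $\xi'$, and then over the at most $M^n$ values of $m$ by Cauchy--Schwarz, we get
\[
\|(1-\eta)Q\|^2\ll M^{n^2+2n+1}\epsilon_0^{1/2}\,\Sigma(M)=T^{-1/40}\,\Sigma(M).
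\]

By \eqref{eq:iso} we have $\|Q\|^2\le\Sigma(M)$, and the inner product of $(F_\xi)_\xi$ with $Q$ equals $\rho\|W^\flat\|^2\Sigma(M)$. Split $Q=\eta Q+(1-\eta)Q$ and use Lemma \ref{lem:Sob}. This gives
\[
\tfrac12\rho\,\Sigma(M)\le S^{1/2}\Sigma(M)^{1/2}+O\big(\rho\,T^{-1/80+\varepsilon}\Sigma(M)^{1/2}\big).
\]
The lemma follows since $\Sigma(M)\ge1$.
\end{proof}

\begin{lemma}\label{lem:off}
Let $\eta_{\xi,\xi'}$ be either $\eta_\xi$ or $\eta_\xi\eta_{\xi'}$. Then
\[
\int_{\Gamma\backslash H}\sum_\xi\sum_{\xi'\ne\pm\xi}\eta_{\xi,\xi'}F_\xi\overline{F_{\xi'}}\,dh\ll\rho^2T^{-1/4}.
\]
\end{lemma}
\begin{proof}
The Casimir operator $\sum_{i,j\le d}E_{ij}E_{ji}$ acts on $F$ by a real scalar $c_F$. Put $Z=\sum_{i\le n}E_{ii}$. Using $E_{dd}F=-ZF$ and $E_{di}F=E_{id}F$, we find that
\[
\mathcal DF_\xi=(c_F+8\pi^2|\xi h|^2)F_\xi,\qquad\mathcal D=\sum_{i,j\le n}E_{ij}E_{ji}+Z^2-dZ .
\]
Hence
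\[
\eta_{\xi,\xi'}F_\xi\overline{F_{\xi'}}=\Theta\,\big(\overline{F_{\xi'}}\,\mathcal DF_\xi-F_\xi\,\mathcal D\overline{F_{\xi'}}\big),\qquad\Theta=\frac{\eta_{\xi,\xi'}}{8\pi^2(|\xi h|^2-|\xi'h|^2)} .
\]
On the support of $\eta_\xi$, the denominator has modulus $\gg\epsilon_0\max(|\xi h|,|\xi'h|)^2$. So $|\Theta|+|\nabla\Theta|\ll\epsilon_0^{-2}T^{-2}=T^{-3/2}$.

The second order part of $\mathcal D$ is symmetric. After one integration by parts, the terms in which both $F_\xi$ and $F_{\xi'}$ are differentiated therefore cancel. The integral in the lemma is thus
\[
\ll T^{-3/2}\int_{\Gamma\backslash H,\ \ell(h)\gg T/M}\Big(\sum_\xi|F_\xi|\Big)\Big(\sum_\xi\big(|F_\xi|+|\nabla F_\xi|\big)\Big)dh .
\]
In this region $\sum_\xi(1+|\xi h|/T)^{-2n}\ll M^n$. Cauchy--Schwarz and Lemma \ref{lem:Sob} give the bound $\rho^2M^nT^{-1/2+\varepsilon}$, which suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LB}]
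The function $\Psi=\sum_\xi\eta_\xi F_\xi$ lies in $L^2(\Gamma\backslash H)$. By Lemma \ref{lem:off} and $F_{-\xi}=F_\xi$,
\[
\langle\Psi,F\rangle=2S+O(\rho^2T^{-1/4}),\qquad\|\Psi\|^2\le2S+O(\rho^2T^{-1/4}).
\]
The error terms are $o(S)$ by Lemma \ref{lem:diag}. Therefore
\[
N(F)\ge\frac{|\langle\Psi,F\rangle|^2}{\|\Psi\|^2}\gg S\gg\rho^2\Sigma(M).
\]
This proves \eqref{eq:goal}, and with it \eqref{eq:LB}. Lemma \ref{lem:cL} gives $\rho^2\gg T^{-\varepsilon}$. Under either of the additional hypotheses, Lemmas \ref{lem:Mert} and \ref{lem:short} give $N(F)\gg\rho^2\cL$, and Lemma \ref{lem:cL} yields the remaining claims.
\end{proof}

This also supplies the lower bounds in Theorems \ref{thm:main} and \ref{thm:Lind}, and completes their proofs.

\end{document}
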